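\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\bom}{\bar\omega}
\newcommand{\dom}{\delta\omega}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\sym}{{\rm sym}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

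\begin{document}

\begin{center}
{\Large\bf Fourier's law from closure equations\\[1mm] at arbitrary temperature difference}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the closure equations of Bricmont and Kupiainen for the stationary state of a weakly anharmonic crystal between two heat baths, without assuming that the two temperatures are close. Up to relative corrections of second order in the anharmonicity, the solution obeys Fourier's law with a conductivity proportional to $T^{-2}$, and the inverse temperature is linear. The coupling to the baths may stay fixed as the system grows, and the pinning may take any positive value but one. The result holds in dimensions $d\geq3$. It also holds for $d=2$ after a regularization that vanishes as the system grows and without which the nonlinear term diverges.
\end{abstract}

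\section{Introduction}

Heat flows through a solid at a rate given by Fourier's law,
\begin{equation}\label{F}
\CJ(x)=-\kappa(T(x))\nabla T(x).
\end{equation}
The law is local. It asks only that $T$ vary slowly on the microscopic scale, so it should hold in a long sample even if the temperatures at the two ends differ by a large factor. No derivation of (\ref{F}) is known for a Hamiltonian lattice with heat baths on its boundary; see \cite{BLR,LLP,S1,GLM} for reviews. For a harmonic lattice the law is false \cite{RLL}.

Bricmont and Kupiainen \cite{BK1,BK2} truncated the Hopf equations of an anharmonic slab of width $N$ and obtained a closed nonlinear equation for the stationary two-point function (see \cite{LS,ALS} for related approximations). They proved that its solution satisfies (\ref{F}), with corrections of order $\la^2$, where $\la$ is the anharmonicity. Besides $\la$ small and $N$ large, they assume that the temperature difference is small, that the pinning is large, that the coupling $\ga$ to the baths is $N^{-1+a}$ with $a>0$ small, and that $d\geq3$. As far as we know, this is still the best result on these equations. The later rigorous work closest to it concerns phonon Boltzmann equations near a global equilibrium \cite{BK3,MX}. The derivation of (\ref{F}) for a gas in a slab in \cite{ELM} also assumes a small temperature difference.

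In this paper we treat the same equations for arbitrary temperatures, for every positive pinning except one threshold value, and for $N_0/N\leq\ga\leq\ga_0$, with $N_0$ and $\ga_0$ independent of $N$. In particular, all parameters of the model can be held fixed as $N\to\infty$. Below the threshold the phonon number is not conserved, a regime absent from \cite{BK1,BK2}. For $d=2$ we show that the nonlinear term diverges, and we prove the theorem when its time integral is damped at the rate $N^{-9/4}$.

We take from \cite{BK1,BK2} the expansion around a local equilibrium, the use of the conservation laws to find the profile, and the use of H\"older continuity to obtain compactness. When $T_1$ and $T_2$ are far apart, however, there is no single equilibrium around which to linearize. We therefore invert the linearization around a varying profile, by a version of the standard method of freezing coefficients. The resulting equation for the profile is nondegenerate for all $T_1,T_2$, because its coefficients are homogeneous of degree zero.

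Section 2 states the result. Sections 3 and 4 treat the collision term, Sections 5 to 7 the expansion and its linear part, and Section 8 proves the theorem. Section 9 discusses two dimensions and what remains open.

\section{The model and the result}

As in \cite{BK2}, the slab is doubled to the cylinder $\ZZ_{2N}\times\ZZ^{d-1}$. Superscripts denote components, and $z$ stands for the first coordinate of a site. The Hamiltonian is
\[
H=\tfrac12\sum_xp_x^2+\tfrac12(q,\om^2q)+\tfrac\la4\sum_xq_x^4,\qquad
\om(k)=m^2+2\sum_{i=1}^d(1-\cos k^i).
\]
Langevin baths act on the planes $z=0$ and $z=N$, whose indicator functions are $\one_0$ and $\one_N$. The friction is $\Gamma=\ga(\one_0+\one_N)$ and the noise strength is $C_\ga=2\ga(T_1\one_0+T_2\one_N)$. Put
\[
A=\begin{pmatrix}0&1\\-\om^2&0\end{pmatrix},\qquad R(t)=e^{tA},\qquad G_0=\begin{pmatrix}\om^{-2}&0\\0&1\end{pmatrix}.
\]
The unknown is the symmetric two-point function $G$ of $(q,p)$, taken invariant under translations parallel to the baths. The closure equation \cite[(4.9), (4.10)]{BK2} is
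\begin{equation}\label{cl}
(A-{\rm diag}(0,\Gamma))G+G(A-{\rm diag}(0,\Gamma))^T+\CN(G)+{\rm diag}(0,C_\ga)=0,
\end{equation}
\begin{multline}\label{N}
\CN_{ij}(x,y)=18\la^2\delta_{i2}\int_0^\infty dt\,e^{-\ep t}\sum_{x'}(RG)_{11}(x,x')^2\\
\times\big[R_{12}(x,x')(RG)_{j1}(y,x')+(RG)_{21}(x,x')(RG_0)_{j1}(y,x')\big]+(i,x\leftrightarrow j,y).
\end{multline}
For $d\geq3$ the limit $\ep\to0$ is understood, as in \cite{BK2}, and terms $O(\ep)$ below are absent. For $d=2$ we set $\ep=N^{-9/4}$.

The $(1,1)$ component of (\ref{cl}) says that $G=\left(\begin{smallmatrix}Q&J\\-J&P\end{smallmatrix}\right)$ with $J^T=-J$. The temperature is $T(z)=P(x,x)$, where $x^1=z$. The heat current is $\CJ(z)=-\sum\om^2(x-y)J(x,y)$, summed per unit area over the bonds with $x^1\leq z<y^1$. We write $\nabla T(z)=T(z+1)-T(z)$, $\beta_i=1/T_i$, and
\[
m_c^2=2(\sqrt2-1)d .
\]

\medskip\noindent{\bf Theorem.} {\it Let $d\geq2$, $m>0$, $m\neq m_c$, and $0<T_-<T_+<\infty$. There is $\la_0>0$ such that, for every $0<\la\leq\la_0$, there are $\ga_0>0$ and $N_0$ with the following property. If
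\[
T_1,T_2\in[T_-,T_+],\qquad N_0/N\leq\ga\leq\ga_0,
\]
then (\ref{cl}) has a real, positive definite solution, unique in the class of Proposition \ref{exist}. For $0\leq z<N$ it satisfies
\begin{align}
1/T(z)&=\beta_1+\frac zN(\beta_2-\beta_1)(1+O(\la^2))+o(1),\label{Ta}\\
N\la^2\CJ(z)&=\kappa_0(\beta_2-\beta_1)(1+O(\la^2))+o(1),\label{Tb}
\end{align}
and for $\sqrt N\leq z\leq N-\sqrt N$,
\begin{equation}\label{Tc}
\CJ(z)=-\frac{\kappa_0\,(1+O(\la^2))}{\la^2T(z)^2}\,\nabla T(z)+o(1/N).
\end{equation}
The constant $\kappa_0=\kappa_0(d,m)>0$ is given by (\ref{kappa}). The terms $o(\cdot)$ refer to $\ga N\to\infty$ at fixed $\la$, and are uniform in $z,\ga,T_1,T_2$.}

\medskip
Throughout, the constants $C,c$ and those in $O(\la^2)$ depend only on $d,m,T_\pm$. The constants in $\lesssim$ and in the other $O$'s may also depend on $\la$ and on the radii of the balls in which we work. They never depend on $N$ or $\ga$. We always take $\la$ small and $N$ large.

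\section{Fourier variables}

Let $\KK=\frac\pi N\ZZ_{2N}\times\TT^{d-1}$, with normalized measure $dk$. From now on $p\in\frac\pi N\ZZ_{2N}$ is a momentum along the first axis, with $|p|\leq\pi$. We write kernels as
\[
F(x,y)=\int e^{ik(x-y)}F(k;y^1)\,dk,\qquad F(k;z)=\sum_pe^{ipz}\hat F(p,k).
\]
The transpose, denoted by $F^*$, has coefficients $\hat F(p,p-k)$. Put $F^\sym=\frac12(F+F^*)$. Functions of $(p,k)$ act by multiplying $\hat F$. In particular we use $\om=\om(k)$, $\om^*=\om(p-k)$, and
\[
\bom=\frac{\om+\om^*}2,\quad\dom=\om-\om^*,\quad w=\frac\bom\om,\quad
v=\frac{i\,\dom}{1-e^{-ip}}=2e^{ip/2}\sin(k^1-\tfrac p2).
\]
We combine the symmetric $Q$ and the antisymmetric $J$ into one unknown $V$, and set, for $s=\pm1$,
\begin{equation}\label{U}
V=\bom^2Q-i\bom J,\qquad U_s[V]=\om^2Q+is\om J=\frac{(1-sw)V+(1+sw)V^*}{2w^2}.
\end{equation}
The current is then $\hat\CJ(p)=\int v\hat V(p,k)\,dk$.

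Insert $(RG)_{j1}=\frac12\sum_se^{is\om t}(1,is\om)_j\,\om^{-2}U_s$ into (\ref{N}) and integrate over $t$. This gives $\CN_{12}=\la^2a$ and $\CN_{22}=\la^2(b+b^*)$, where
\[
a=\om^{-2}(\CC_++\CC_-),\qquad b=i\om^{-1}(\CC_+-\CC_-),
\]
\begin{equation}\label{C1}
\hat\CC_s(p,k)=\frac98\sum_{s_1,s_2,s_3}\int\frac{dk_1dk_2}{(\om_1\om_2\om_3)^2}\,
\frac{s_3\om_3\,[U_1U_2(U_4-U_3)]^\wedge(p)}{\Omega+i\ep}.
\end{equation}
Here $(s_4,k_4)=(s,k)$, $\sum_1^4k_j=p$, $\om_j=\om(k_j)$ and $\Omega=\sum_1^4s_j\om_j$. The factors $U_j=U_{s_j}(k_j;z)$ are multiplied at the same point $z$. Symmetrizing in the indices $1,2,3$, we also have
\begin{equation}\label{C2}
\hat\CC_s=\frac38\sum_{s_1,s_2,s_3}\int\frac{dk_1dk_2}{(\om_1\om_2\om_3)^2}\,
\frac{[Y-\Omega\,U_1U_2U_3]^\wedge(p)}{\Omega+i\ep},\qquad Y=\sum_{j=1}^4s_j\om_j\prod_{i\neq j}U_i .
\end{equation}

The $(1,2)$ component of (\ref{cl}) is $P-Q\om^2-J\Gamma+\CN_{12}=0$. Its symmetric part determines $P$:
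\begin{equation}\label{P}
P=\big(1+(\dom)^2/4\bom^2\big)V^\sym+\tfrac12(J\Gamma-\Gamma J)-\la^2a^\sym .
\end{equation}
Its antisymmetric part and the $(2,2)$ component are equivalent, respectively, to the antisymmetric and symmetric parts of
\begin{equation}\label{main}
i\,\dom\,V+\la^2M+\tfrac12\big[\Gamma P+P\Gamma-C_\ga-i\bom(\Gamma J+J\Gamma)\big]=0,
\end{equation}
where
\begin{equation}\label{M}
M=\tfrac i2\bom(a-a^*)-b^\sym=\frac i2\sum_s\Big[\frac{w-s}\om\,\CC_s-\Big(\frac{w+s}\om\,\CC_s\Big)^*\Big].
\end{equation}
It remains to solve (\ref{main}) for $V$.

Fix $\al=10^{-4}$, $\vt=\al/2$ and $r=1/(1-\vt)$. Let $X=C^\al(\KK)$, for the metric of $\TT^d$, and
\[
\|F\|_q=\Big(\sum_p\|\hat F(p,\cdot)\|_X^q\Big)^{1/q},\qquad q\in\{1,r,2\}.
\]
Functions of $z$ alone are included as constants in $k$. The norm $\|\cdot\|_\infty$ is the supremum over $k$, and $O_r$ refers to $\|\cdot\|_r$. Note that $\|F\|_2\leq\|F\|_r$ and
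\[
\sup_z\|F(\cdot;z)\|_X\leq\|F\|_1\leq(2N)^\vt\|F\|_r .
\]

\section{The collision term}

\begin{lemma}\label{osc}
For $t=(h,k',e)\in\mathbb R\times\TT^d\times\mathbb R$, with $h$ along the first axis, let
\[
\Omega_t(x,y)=e+s_1\om(x+h)+s_2\om(y)+s_3\om(k'-x-y).
\]
Let $0<\al'\leq10^{-3}$. Suppose that $F_t(x,y)$, given for $t$ in some set, is continuous, bounded by $1$, and $\al'$-H\"older in $(y,t)$ with constant $1$. Then
\[
I(t)=\int_{\KK^2}F_t\,(\Omega_t+i\ep)^{-1}dxdy
\]
is bounded and $\frac9{10}\al'$-H\"older in $t$, uniformly in $N$. For $d\geq3$ the limit $\ep\to0$ exists. If $F$ is given on $\TT^{2d}$, then $I$ converges as $N\to\infty$ to $\int_{\TT^{2d}}F_t(\Omega_t+i0)^{-1}$.
\end{lemma}

\begin{proof}
Let $\partial$ be the derivative in the second component of $y$. We first prove that
\begin{equation}\label{sub}
\int1(|\Omega|\leq\delta)\,|\partial\Omega|^{-1/100}dxdy\leq C(\delta+\ep).
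\end{equation}
Up to a constant, $\Omega/2$ is a sum of functions $\phi_i(x^i,y^i)$. After translations, each has the form
\[
\phi=\cos x+\cos y+\cos(k'-x-y)=\cos x+2\cos u\cos(y-u),\qquad u=(k'-x)/2 .
\]
Put $\psi(u)=\cos(k'-2u)+2\cos u$. On $\{\phi=e\}$ we have $(\partial_y\phi)^2=(\psi(u)-e)(e-\psi(u+\pi))$, and the two factors add up to $4\cos u$. Hence the image of $|\partial_y\phi|^{-1/100}dxdy$ under $\phi$ has a density
\[
\varrho(e)\leq C\int_0^{2\pi}|\cos u|^{-\varpi}|\psi(u)-e|^{-\varpi}du,\qquad\varpi=0.505 .
\]
Direct computation gives $|\psi''|+|\psi'''|\geq2\sqrt2-2$. By the van der Corput sublevel estimate, the sets $\{|\psi-e|\leq\delta\}$ and $\{|\psi'|\leq\delta\}$ have measures at most $C\delta^{1/3}$ and $C\delta^{1/2}$.

Let $\Delta$ be the distance from $e$ to the values of $\psi$ at the zeros of $\psi'\psi''\cos u$. There are at most ten such values. By H\"older's inequality with exponents $\frac32$ and $3$, the region $|\psi-e|\geq\Delta/2$ contributes at most
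\[
C\Delta^{-3/7}\int|\cos u|^{-\varpi}|\psi-e|^{3/7-\varpi}du\leq C\Delta^{-3/7}.
\]
For $u$ in the other region, move in the direction of decreasing $|\psi'|$ until a zero of $\psi'\psi''$ is met. The distance covered is at most $C|\psi'(u)|^{1/2}$, so $\Delta\leq C|\psi'(u)|^{3/2}$. Moving instead to the nearest zero of the cosine gives $\Delta\leq C(|\psi'(u)\cos u|+\cos^2u)$. Together these imply $|\cos u|^\varpi|\psi'(u)|\geq c\Delta^{2/3+\varpi/2}$. Using $\psi$ as the variable of integration, this region contributes at most $C\Delta^{1/3-3\varpi/2}$. Thus
\begin{equation}\label{dens}
\varrho(e)\leq C\Delta^{-3/7}.
\end{equation}

We apply (\ref{dens}) to $\phi_2$ and average over $(x^i,y^i)$, with $i=3$ if $d\geq3$ and $i=1$ if $d=2$. For fixed $x^i$, the set $\{|\phi_i-e|\leq\delta\}$ consists of at most two arcs of length at most $C(\delta/|\cos u|)^{1/2}$. Its total measure is therefore at most $C\delta^{1/2}$, plus $C/N$ if $i=1$. For $\ep\leq\delta\leq1$ this is at most $C\delta^{4/9}$. Since $\frac49>\frac37$, a dyadic sum shows that the average of $(\delta+|\phi_i-e|)^{-3/7}$ is bounded, uniformly in $e$ and $\delta\geq\ep$. This proves (\ref{sub}).

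Now decompose $(\Omega+i\ep)^{-1}=-i\int_0^\infty e^{it'\Omega-\ep t'}dt'$ by a smooth dyadic partition in $t'$. This gives a smooth function of $\Omega$ plus $\sum_{\tau=2,4,\dots}\tau\chi_\tau(\tau\Omega)$. The function $\chi_\tau(u)$, its derivative and one of its primitives are bounded by $C(1+\ep\tau)^{-1}(1+u^2)^{-1}$. By (\ref{sub}), the integral $I_\tau=\int F\tau\chi_\tau(\tau\Omega)$ is at most $C\sup|F|$.

To improve this bound, cut out smoothly the set $|\partial\Omega|\leq2\tau^{-1/10}$, which contributes at most $C\tau^{-1/1000}$. Mollify $F$ in $y^2$ at the scale $\tau^{-9/10}$, at the cost $C\tau^{-0.9\al'}$. Then integrate by parts once in $y^2$. What remains is at most $C\tau^{-1}(\tau^{0.9(1-\al')+0.1}+\tau^{0.2})$. So $|I_\tau|\leq C\tau^{-0.9\al'}$.

Differentiating $\Omega_t$ in $t$ gives $\tau$ times an integral of the same type. Consequently
\[
|I_\tau(t)-I_\tau(\tilde t)|\leq C\min\big(\tau^{-0.9\al'},\ \tau^{1-0.9\al'}|t-\tilde t|+|t-\tilde t|^{\al'}\big),
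\]
and we sum over $\tau$. The argument applies also on $\TT^{2d}$, uniformly in $\ep>0$. The limits exist for each $I_\tau$, and hence for the sum.
\end{proof}

\begin{lemma}\label{tri}
The cubic terms in (\ref{C1}) and (\ref{C2}), viewed as trilinear maps, are bounded in $\|\cdot\|_q$ by $C\|F\|_q\|F'\|_1\|F''\|_1$, for any order of their arguments $F,F',F''$.
\end{lemma}

\begin{proof}
By Young's inequality, and because $X$ is an algebra, it suffices to bound
\[
\int f_1(k_1)f_2(k_2)f_3(k_3)(\Omega+i\ep)^{-1}dk_1dk_2
\]
in $X$ at fixed $p$, for $\|f_j\|_X\leq1$. Lemma \ref{osc} gives the bound $C\|f_1\|_\infty\|f_2\|_{C^{4\al/3}}\|f_3\|_{C^{4\al/3}}$, and its permutations. Extend the $f_j$ to $\TT^d$ and split them into Littlewood--Paley pieces with dyadic frequencies $l_j$. If $l_1$ is the largest frequency, the corresponding term is at most $Cl_1^{-\al}(l_2l_3)^{\al/3}$. These bounds are summable.
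\end{proof}

Suppose next that $V$ is translation invariant. Then $U_s(k)=V(-sk)$. Changing the signs of all $s_j$ and $k_j$ in $\CC_+^*$, we get
\begin{equation}\label{M0}
M=\frac{9\pi}{4\om}\sum_{s_1,s_2,s_3}\int\frac{dk_1dk_2}{(\om_1\om_2\om_3)^2}\,\delta_\ep(\Omega)\,s_3\om_3U_1U_2(U_4-U_3),\qquad s_4=-1,
\end{equation}
with $\delta_\ep(\Omega)=\ep/\pi(\Omega^2+\ep^2)$. Let $L$ be the limit as $N\to\infty$ of its linearization at $V=1$. By Lemma \ref{osc}, $L$ is the sum of a compact operator on $C(\TT^d)$ and of multiplication by the continuous function
\[
\nu(k)=\frac{3\pi}4\sum_{s_1,s_2,s_3}\int\frac{dk_1dk_2}{(\om_1\om_2\om_3)^2}\,\delta(\Omega).
\]
We have $\nu>0$. Indeed, for the signs $(+,+,-,-)$ and generic $k_2$, the point $k_1=-k$ is a regular zero of $\Omega$. Symmetrization shows that $L$ is symmetric in $L^2(dk)$, with
\begin{equation}\label{form}
(f,Lf)=\frac{3\pi}{32}\sum_{s_1,\dots,s_4}\int\frac{dk_1dk_2dk_3}{(\om_1\om_2\om_3\om_4)^2}\,\delta(\Omega)\Big|\sum_js_j\om_jf(-s_jk_j)\Big|^2 .
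\end{equation}

To find the zero modes we use Spohn's theorem \cite{S2}. Let $d\geq2$, and let $\om$ be smooth, with $\det{\rm Hess}\,\om$ vanishing only on a set of codimension at least one. Suppose that $\psi\in L^1(\TT^d)$ and that $\psi(k)+\psi(k')$ is conserved in almost all pair collisions which conserve $k+k'$ and $\om(k)+\om(k')$. Then $\psi$ is a linear combination of $1$ and $\om$. Here the determinant is $\prod_i2\cos k^i$, so the theorem applies. The terms of (\ref{form}) with $\sigma:=\sum_js_j=0$ therefore force $\ker L\subset{\rm span}\{1,\om^{-1}\}$.

For the other terms, note that
\[
\cos x+\cos y+\cos u-\cos(x+y+u)\leq2|\cos\tfrac{x+y}2|+2|\sin\tfrac{x+y}2|\leq2\sqrt2,
\]
with equality at $x=y=u=\pi/4$. Hence
\[
\min\big[\om(k_1)+\om(k_2)+\om(k_3)-\om(k_1+k_2+k_3)\big]=2(m^2-m_c^2).
\]
If $m>m_c$, it follows that $|\Omega|\geq c$ whenever $\sigma\neq0$ and $|p|\leq c$. Both zero modes are then present. If $m<m_c$, the Lipschitz function $\Omega$ changes sign for $\sigma=2$. Then $\delta(\Omega)$ has positive mass, and only the constants survive. Accordingly we set
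\[
n=2,\ \ \varphi=\big(1,(\om^{-1})^\sym\big)\ \text{ if }m>m_c;\qquad n=1,\ \ \varphi=1\ \text{ if }m<m_c .
\]
We write $\Pi_pf=\int\varphi(p,k)f(k)dk\in\mathbb C^n$, and $\Pi$ acts on kernels as $\Pi_p$ at each $p$. The components of $\varphi(0,\cdot)$ span $\ker L$. The Gram matrix of $\varphi(p,\cdot)$ is uniformly invertible, since $(\om^{-1})^\sym$ depends on the second component of $k$.

The function $v_0=2\sin k^1$ is odd, hence orthogonal to $\ker L$. By the Fredholm alternative we may define
\begin{equation}\label{kappa}
\kappa_0=(v_0,L^{-1}v_0)>0 .
\end{equation}

\section{Slowly varying coefficients}

The local equilibria are
\[
\Theta(\theta,k)=(\beta-\mu/\om(k))^{-1},\qquad\theta=(\beta,\mu).
\]
If $n=1$, then $\mu$ is set to zero and is not a variable. Let $\CU_\delta\subset\mathbb C^n$ be the set where $|\mu|<\delta$ and $\beta$ is within $\delta$ of $[1/T_+,1/T_-]$. We fix a small $\delta_0>0$, which will be decreased when needed, independently of $\la$.

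Let $D=N(e^{ip}-1)=N\nabla$ and $D^-=N(1-e^{-ip})$. The expected profile is $\theta^0=(\beta^0,0)$, where
\[
\beta^0(z)=\beta_1+(\beta_2-\beta_1)|z|/N,\qquad|z|\leq N.
\]
Since $r>1$, we have $\|D\theta^0\|_r\leq C_0$ uniformly in $N$. A profile $\theta(z)$ is {\it admissible} if it takes values in $\CU_{\delta_0}$ and $\xi=D\theta$ satisfies $\|\xi\|_r\leq C_0+1$. We put $\|\theta\|=\sup|\theta|+\|D\theta\|_r$.

Let $F$ be bounded and analytic on $\CU_{3\delta_0/2}$. Plancherel's theorem gives $\|DF(\theta)\|_2\leq C\sup|F|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{W}
\sum_h(1+N|h|)^\al\,|\widehat{F(\theta)}(h)|\leq C\sup|F| .
\end{equation}
The same holds for functions of $(\theta(z),\theta(z+1))$. Taylor's formula and $\|\xi\|_1\leq CN^\vt$ then give
\begin{equation}\label{chain}
DF(\theta)=F'(\theta)\xi+O_r(N^{\vt-1}).
\end{equation}

Let $\tau_h$ denote translation of $k^1$ by $h\in\frac\pi N\ZZ$. We call a family of operators $K(\theta,p)$ on functions of $k$ {\it regular} if it is analytic in $\theta\in\CU_{3\delta_0}$ and
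\begin{equation}\label{reg}
\|K(\theta,p)f\|_{C^{2\al}}\lesssim\|f\|_\infty,\qquad
\|K(\theta,p)\tau_hf-K(\theta,p')f\|_\infty\lesssim(|h|+|p-p'|)^{2\al}\|f\|_\infty .
\end{equation}
Maps to or from $\mathbb C^n$ are included, by regarding vectors as constant functions.

A {\it symbol} is an expression $\fa+\fb\,{*}+K$, or a matrix of such expressions. Here $K$ is regular, and $\fa,\fb$ are functions of $(\theta,\theta',p,k)$, analytic in $\theta,\theta'\in\CU_{3\delta_0}$ and bounded in $C^{2\al}$ with respect to $(p,k)$. The variables $\theta$ and $\theta'$ stand for the profile at the two arguments of a kernel, which may be far apart. Symbols are multiplied by the rule
\[
{*}\,\fa=\fa^\dagger\,{*},\qquad\fa^\dagger(\theta,\theta',p,k)=\fa(\theta',\theta,p,p-k),
\]
and by setting $\theta'=\theta$ in any product with a regular factor. By (\ref{reg}), such a product is regular.

Let $e_\zeta(z)=\prod_{i\leq n}[2\pi{\rm i}(\zeta_i-\theta_i(z))]^{-1}$, with $\zeta$ on the distinguished boundary of $\CU_{2\delta_0}$. We define
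\[
(\Op(K)F)^\wedge(p)=\oint K(\zeta,p)\,\widehat{Fe_\zeta}(p)\,d\zeta,\qquad
(\Op(\fa)F)^\wedge=\oint\!\!\oint\fa(\zeta,\zeta')\,(e_{\zeta'}Fe_\zeta)^\wedge\,d\zeta d\zeta',
\]
and $\Op(\fb\,{*})F=\Op(\fb)F^*$. These operators are analytic functions of the profile.

\begin{lemma}\label{calc}
In each norm $\|\cdot\|_q$, the operators $\Op(B)$ are bounded uniformly in $N$, and
\[
\Op(B)\Op(B')=\Op(BB')+O(N^{-\al}).
\]
With the same error, $\Op(K)F$ may be replaced by $\sum_pe^{ipz}K(\theta(z),p)\hat F(p)$.
\end{lemma}

\begin{proof}
Right and left multiplication by $e^{ihz}$ send $\hat F(p,k)$ to $\hat F(p-h,k)$ and $\hat F(p-h,k-h)$. They are commuting isometries, exchanged by $*$. Interpolate between the sup norm and $C^{2\al}$. This shows that their commutators with $\fa$, $\fb$ or $K$, at fixed $\zeta,\zeta'$, have norm $O(|h|^\al)$. It gives the same bound for the error made in replacing left by right multiplication next to a regular operator. Summed against $\hat e_\zeta(h)$, these errors are $O(N^{-\al})$ by (\ref{W}). We can thus move all factors $e_\zeta$ to one side and apply Cauchy's formula.
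\end{proof}

\section{Local equilibrium and conservation laws}

We look for a solution of the form
\begin{equation}\label{ans}
V=\Theta(\theta(z),k)^\sym+\frac g{N\la^2},\qquad\Pi g=0 .
\end{equation}
Let $E=N(i\,\dom\,V+\la^2M)$ and $|g|_r=(\sum_p\|\hat g(p,\cdot)\|_\infty^r)^{1/r}$. The constraint $\Pi g=0$ is not used in this section.

\begin{prop}\label{exp}
For $\theta$ admissible and $g$ in a ball of $\|\cdot\|_r$,
\begin{align}
E&=\Op(\Lambda)g+\Op(K_1)\xi+O_r(N^{-\al}),\qquad\Lambda=i\la^{-2}\dom+\CL,\label{E1}\\
N\la^2\,\Pi E&=D^-j+S,\label{E2}\\
j&=\Pi(vg)+\la^2\Op(K_2)(g,\xi)+O_r(N^{-\al}),\qquad j_1=N\la^2\CJ,\label{E3}\\
\|S\|_2&\leq C\la^2|g|_r+O(\|\,|p|g\|_r+N^{-\al}),\label{E4}\\
P&=\CP(\theta(z),k)+\tfrac12(J\Gamma-\Gamma J)+N^{-1}\Op(B_P)(g,\xi)+O_r(N^{-1-\al}).\label{E5}
\end{align}
The quantities $j$, $S$ and the remainders are analytic in $(\theta,g)$. The symbols $K_1$ and $K_2$ are regular, and $B_P$ is a symbol. The bounds on $\CL,K_1,K_2$ do not depend on $\la$. Moreover
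\[
K_1=e^{-ip}v\,(\partial_\theta\Theta)^\sym+O(\la^2),\qquad\CP=\Theta+\mu\,O(\la^2).
\]
At $\theta'=\theta$, $\CL$ is the derivative of $M$ at the constant state $\Theta(\theta)$.
\end{prop}

\begin{proof}
{\it The expansion.} Let $\Phi(\theta,p,k)$ be analytic in $\theta$, bounded in $C^{2\al}$, and smooth near $p=0$ uniformly in $N$. Write $\Phi=\Phi|_{p=0}+(e^{ip}-1)\Phi'$ and apply (\ref{chain}) to $e_\zeta$. This gives
\begin{equation}\label{loc}
\Op(\Phi)1=\Phi(\theta(z),0,k)+N^{-1}\Op(\partial_\theta\Phi')\xi+O_r(N^{\vt-2}).
\end{equation}
In particular $U_s[V]=\Theta+u_s$, where
\[
Nu_s=\la^{-2}U_s[g]+\Op(K)\xi+O_r(N^{\vt-1})
\]
with $K$ regular. Thus $\|u_s\|_r\lesssim N^{-1}$ and $\|u_s\|_1\lesssim N^{\vt-1}$. We expand $\CC_s$ in powers of $u$. By Lemma \ref{tri}, the terms of degree two and three are $O_r(N^{\vt-2})$.

By (\ref{C1}), the linear term is exactly $\Op(\nu_s)u_s+\sum_{s'}\Op(K_{ss'})u_{s'}$, where
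\begin{equation}\label{nus}
\nu_s(\theta,p,k)=\frac98\sum_{s_1,s_2,s_3}\int\frac{dk_1dk_2}{(\om_1\om_2\om_3)^2}\,\frac{s_3\om_3\Theta_1\Theta_2}{\Omega+i\ep}.
\end{equation}
The operators $K_{ss'}$ collect the terms in which $u$ carries one of the momenta $k_1,k_2,k_3$. Take that momentum as the variable $x$ of Lemma \ref{osc}, with $\al'=3\al$. A translation of $u$ can be transferred to the smooth factors and to the parameters $h,k'$. So $K_{ss'}$ is regular, and $\nu_s\in C^{2\al}$. Composing these symbols with (\ref{U}) and (\ref{M}) defines $\CL$.

For the term of degree zero we use (\ref{C2}). At $U=\Theta$,
\[
Y-\Omega\,U_1U_2U_3=\mu\,\Theta_1\Theta_2\Theta_3\Theta_4\,(\Omega/\om_4-\sigma).
\]
This vanishes if $n=1$. If $n=2$, choose a smooth cutoff $\chi(p)$, equal to $1$ near $0$, on whose support $|\Omega|\geq c$ for $\sigma\neq0$. Then $\CC_s(\Theta)=\Op(\Phi_s)1+O_r(\ep)$, with
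\[
\Phi_s=\frac{3\mu}8\sum_{s_1,s_2,s_3}\int\frac{dk_1dk_2}{(\om_1\om_2\om_3)^2}\prod_{j=1}^4\Theta_j\,
\Big[\frac1{\om_4}-\frac{\chi\sigma}\Omega-\frac{(1-\chi)\sigma}{\Omega+i\ep}\Big].
\]
Near $p=0$ this function is smooth, and it does not depend on $s$, as one sees by flipping all signs. At $p=0$ it is even in $k$. Its contributions to $b$ and to $a-a^*$ therefore vanish at $p=0$. Now (\ref{loc}) and Lemma \ref{calc} give (\ref{E1}) and (\ref{E5}), with $\CP=\Theta-2\la^2\om^{-2}\Phi_+|_{p=0}$. They also give
\begin{equation}\label{bb}
N\la^2b=\Op(B_b)(g,\xi)+O_r(N^{-\al}),
\end{equation}
where the symbol $B_b$ is bounded independently of $\la$.

\smallskip
{\it The conservation laws.} Since $\varphi$ is symmetric and $v$ is antisymmetric,
\[
N\la^2\,\Pi E=D^-\Pi(vg)-N^2\la^4\,\Pi b .
\]
For a function $f$ of $k$, (\ref{C2}) gives
\[
\int f\,\hat b\,dk=\frac{3i}8\sum_{s_1,\dots,s_4}\int\frac{dk_1dk_2dk_3}{\prod_j\om_j^2}\,s_4\om_4f(k_4)\,\frac{\hat Y(p)}{\Omega+i\ep}+O_r(\ep).
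\]
Here we used $\Omega/(\Omega+i\ep)=1-i\ep/(\Omega+i\ep)$ and summed the term $U_1U_2U_3$ over $s_4$. If $f=1$, symmetrization replaces $s_4\om_4$ by $\Omega/4$. As the sum of $Y$ over the signs is zero, $\int b\,dk=O_r(\ep)$. Such terms contribute $O(N^2\ep)=O(N^{-1/4})$ to $S$. This settles the first component.

If $n=2$, write
\[
\varphi_2=\frac\chi\om+\Big[\frac{1-\chi}\om+\frac{\dom}{2\om\om^*}\Big].
\]
The bracket is $1-e^{-ip}$ times a smooth function. By (\ref{bb}) it contributes a term of the stated form to $j$. For $f=1/\om$, symmetrization replaces $s_4$ by $\sigma/4$. Up to $O_r(\ep)$, we thus have
\begin{align*}
\chi\int\frac{\hat b}\om\,dk&=\frac{3i\chi}8\sum_{s_1,\dots,s_4}\int\frac{dk_1dk_2dk_3}{\prod_j\om_j^2}\,\frac{\sigma s_4\om_4}\Omega\,[U_1U_2U_3]^\wedge(p)\\
&=\sum_{p_1+p_2+p_3=p}W_{p_1p_2p_3}\big(\hat V(p_1),\hat V(p_2),\hat V(p_3)\big).
\end{align*}
In the second line we inserted (\ref{U}) and removed the transposes by the substitutions $k_j\to p_j-k_j$. The trilinear form $W$ has a kernel that is smooth in all $p_j$ and $k_j$.

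The factor $\sigma s_4/\Omega$ is odd under a flip of all signs. Hence $W$ vanishes on symmetric arguments, for which $U_s$ does not depend on $s$. Flipping the $k_j$ as well shows that $W_{000}=0$. Now insert (\ref{ans}) and multiply by $N^2\la^4$.

The term without $g$ vanishes. In a term linear in $g$, with $g$ in the first slot say, replace $W_{p_1p_2p_3}$ by $W_{p00}$ and $\Theta^\sym$ by $\Theta$. Since $W_{p00}$ is divisible by $1-e^{-ip}$, the result is $\la^2D^-\Op(K)g$ with $K$ regular, and it goes into $j$. The error carries a factor $|p_2|+|p_3|$. By $\ell^r*\ell^r*\ell^1\subset\ell^2$, it contributes at most $C\la^2|g|_r$ to $\|S\|_2$.

In the quadratic terms we use $|W|\leq C\sum|p_j|$ and get $O(\|\,|p|g\|_r+N^{\vt-1})$. The cubic term is $O(N^{\vt-1})$. This proves (\ref{E2})--(\ref{E4}).
\end{proof}

\section{The linear problem}

We want to find $g$ and the gradient $\xi$ when the currents $j$ are given. To obtain a square system we add a multiplier $\rho\in\mathbb C^n$, and consider the symbol
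\[
B(g,\rho,\xi)=\big(\Lambda g+K_1\xi+\varphi\cdot\rho,\ \ \Pi g,\ \ \Pi(vg)+\la^2K_2(g,\xi)\big).
\]
We write $B(\theta,p)$ for its value at $\theta'=\theta$.

\begin{prop}\label{inv}
If $\delta_0$ and $\la$ are small, and $N$ is large depending on $\la$, then $B$ has an inverse symbol. The operator $\Op(B)$ is invertible in each $\|\cdot\|_q$, with inverse $\Op(B^{-1})+O(N^{-\al})$. In the sup norm, $\|B(\theta,0)^{-1}\|\leq C$.
\end{prop}

\begin{proof}
{\it The multiplication part.} Write $\Lambda=\fa+\fb\,{*}+K$, with $\fa=i\la^{-2}\dom+\fa_0$. By (\ref{U}) and (\ref{M}), every term of $\fb$ has a factor $(w\mp s)(1\pm sw)=\pm s(w^2-1)$, or its transpose. Hence $|\fb|\leq C|\dom|$, and
\[
\fa_0=i\om^{-1}\big[\nu_-(\theta,p,k)-\nu_+(\theta',p,p-k)\big]+O(|\dom|).
\]
Take $\theta=(1/T,0)$ and $\theta'=(1/T',0)$, and symmetrize (\ref{nus}). By Lemma \ref{osc}, ${\rm Re}\,\fa_0$ is uniformly close to $\frac12(T^2\nu(p-k)+T'^2\nu(k))$ when $|\dom|$ is small and $N$ is large. So ${\rm Re}\,\fa_0\geq c$ for $|\dom|\leq c$, and this persists on $\CU_{3\delta_0}$. It follows that
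\[
|\fa|\geq c(1+\la^{-2}|\dom|),\qquad|\fb|\leq C\la^2|\fa| .
\]
Thus $\Lambda_0=\fa+\fb\,{*}$ has the inverse symbol $(\fa\fa^\dagger-\fb\fb^\dagger)^{-1}(\fa^\dagger-\fb\,{*})$, and
\begin{equation}\label{L0}
|\Lambda_0^{-1}f|\leq C(1+\la^{-2}|\dom|)^{-1}\|f\|_\infty .
\end{equation}

Let $B_0={\rm diag}(\Lambda_0,1,1)$. Then $BB_0^{-1}=1+K'$, with $K'$ regular and hence compact. It suffices to bound $B(\theta,p)$ from below, uniformly in $\theta,p,N$, either in $X$ or in the sup norm. Indeed, $1+K'$ is then invertible in that norm, and so in both, because $K'$ is smoothing. The resolvent identity shows that $(1+K')^{-1}-1$ is regular. Lemma \ref{calc} and a Neumann series then invert $\Op(B)$.

\smallskip
{\it The range $|p|\geq t_0\la^2$.} Averaging the second bound in (\ref{reg}) gives
\[
\|Kf\|_\infty\leq C\|f_{\rm av}\|_\infty+Ch_0^{2\al}\|f\|_\infty,
\]
where $f_{\rm av}$ is the mean of $\tau_hf$ over $|h|\leq h_0$. In this range $\la^{-2}|\dom|\geq ct_0|\sin(k^1-\frac p2)|$. Choose $h_0$ small, and then $t_0$ and $N$ large, independently of $\la$. By (\ref{L0}), $\|K\Lambda_0^{-1}\|\leq\frac12$ in the sup norm. So $\Lambda(\theta,p)$ has an inverse bounded in the sup norm, and therefore in $X$.

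Differentiate (\ref{E1})--(\ref{E3}) at a constant profile and $g=0$, in the direction of a single mode $p$. By Cauchy's estimate,
\begin{align*}
\Lambda g+K_1\xi&=\Lambda\Big(g+\frac{\la^2(\partial_\theta\Theta)^\sym\xi}{e^{ip}-1}\Big),\\
\Pi(\Lambda g+K_1\xi)&=\frac{1-e^{-ip}}{\la^2}\big[\Pi(vg)+\la^2K_2(g,\xi)\big],
\end{align*}
up to errors $O(N^{-\al})(\|g\|_X+|\xi|)$. After decreasing $\delta_0$, this holds on $\CU_{3\delta_0}$.

Suppose that $B(g,\rho,\xi)$ is given. The second identity bounds $\rho$. The first then bounds the argument of $\Lambda$ on its right side. Apply $\Pi$ to that argument. Since $\Pi g$ is given, we get a bound on $\Pi(\partial_\theta\Theta)^\sym\xi$. At $\mu=0$ the matrix $\Pi(\partial_\theta\Theta)^\sym$ is the Gram matrix of $\varphi$, up to factors $\mp\beta^{-2}$ in its columns. So $\xi$ is bounded, and then $g$ is. The errors are absorbed for $N$ large.

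\smallskip
{\it The range $|p|\leq t_0\la^2$.} We claim a lower bound in the sup norm that is uniform also in $\la$. It suffices to take $\theta=(1/T,0)$ with $T\in[T_-,T_+]$, since $\|\partial_\theta B\|\leq C$.

If the claim fails, there are sequences $\la\to0$, $N\to\infty$, $p/\la^2\to t$, with $T$ convergent, and unit vectors $(g,\rho,\xi)$ whose images tend to zero. Here $\fb\to0$, and $\fa^{-1}$ is bounded in $C^{2\al}$. The first row thus shows that $g$ is bounded in $C^{2\al}$, up to a term that tends to zero uniformly. By Ascoli's theorem and Lemma \ref{osc}, a subsequence converges to a nonzero solution of
\begin{equation}\label{lim}
itv_0g+T^2Lg+v_0\,\partial_\theta\Theta\cdot\xi+\varphi\cdot\rho=0,\qquad\Pi_0g=0,\qquad\Pi_0(v_0g)=0 .
\end{equation}
Applying $\Pi_0$ gives $\rho=0$. Since $\partial_\theta\Theta\cdot\xi\in\ker L$, the third term is orthogonal to $g$. The real part of the scalar product with $g$ then gives $(g,Lg)=0$. Hence $g\in\ker L$, so that $g=0$ and $\xi=0$. This is a contradiction.
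\end{proof}

Drop the $O(\la^2)$ terms from $B(\theta,0)$ and consider the system
\[
\CL(\theta,0)g+v_0\,\partial_\theta\Theta\cdot\xi+\varphi\cdot\rho=0,\qquad\Pi_0g=0,\qquad\Pi_0(v_0g)=j .
\]
It is uniformly solvable, and it defines a matrix $Z_N(\theta):j\mapsto\xi$. By (\ref{M0}), $Z_N$ is real for real $\theta$. Both $\CL$ and $\partial_\theta\Theta$ are homogeneous of degree $-2$ in $\theta$. Therefore
\begin{equation}\label{hom}
Z_N(\theta)\ \text{depends only on}\ \mu/\beta .
\end{equation}
Let $Z_N^0$ be its value at $\mu=0$. By the compactness argument above, $Z_N^0$ converges to the matrix $Z^0$ determined by
\[
Lg=v_0(\xi_1-\xi_2/\om),\qquad\Pi_0g=0,\qquad j=\Pi_0(v_0g).
\]
Here $\xi=0$ implies $j=0$, so $Z^0$ is invertible. The first component of $(Z^0)^{-1}(1,0)$ is $\kappa_0$.

\section{Proof of the Theorem}

Put $\eta=N^{-\vt}+\ga+(\ga N)^{-1}$. It is small if $\ga_0$ is small and $N_0$ is large.

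\begin{prop}\label{exist}
There is $\delta_1>0$, independent of $\la$, with the following property. For $\la$ small, $R$ large enough depending on $\la$, and $\eta$ small enough depending on $\la$ and $R$, equation (\ref{main}) has exactly one solution of the form (\ref{ans}) with $\|\theta-\theta^0\|\leq\delta_1$ and $\|g\|_r\leq R$.
\end{prop}

\begin{proof}
{\it The boundary terms.} For $\ell\in\{0,N\}$ let $P_\ell=P(\cdot;\ell)-1/\beta^0(\ell)$ and $J_\ell=J(\cdot;\ell)$. Then (\ref{main}) reads $E+E^\partial=0$, with
\[
\hat E^\partial=\frac\ga4\sum_\ell e^{-ip\ell}\big[P_\ell(k)+P_\ell(p-k)-i\bom(J_\ell(k)-J_\ell(p-k))\big].
\]
By (\ref{E2}), the projected equation $\Pi(E+E^\partial)=0$ is
\begin{equation}\label{cons}
D^-(j+j^\partial)+S+N\sum_\ell f_\ell\one_\ell=0,
\end{equation}
where
\begin{equation}\label{flux}
f_\ell=\ga N\la^2\,\Pi_0P_\ell,\qquad
\hat\jmath^{\,\partial}=\frac{\ga\la^2}2\sum_\ell e^{-ip\ell}\,\frac{\Pi_p-\Pi_0}{1-e^{-ip}}P_\ell .
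\end{equation}
The quotient is extended to $p=0$ by continuity.

Let $\CR S$ be the function of mean zero with $D^-\CR S=-S+2N\hat S(0)\one_0$. Let $\bc$ denote a step function, equal to $\bc_+$ for $0\leq z<N$ and to $\bc_-$ elsewhere. Then (\ref{cons}) holds if and only if, for some $\bc$,
\begin{equation}\label{int}
j+j^\partial=\bc+\CR S,\qquad f_0=\bc_--\bc_+-2\hat S(0),\qquad f_N=\bc_+-\bc_- .
\end{equation}
We have
\begin{equation}\label{step}
\sup|\CR S|\leq C\|S\|_2,\qquad|(\bc+\CR S)^\wedge(p)|\leq C\,\frac{|\bc|+\|S\|_2}{1+N|p|}.
\end{equation}

By (\ref{E5}), $P_\ell=\CP(\theta(\ell))-1/\beta^0(\ell)+P'_\ell$, where
\[
\|P_\ell'\|_X+\|J_\ell\|_X\lesssim(1+\|(g,\xi)\|_1)/N.
\]
The derivative of $\theta\mapsto\Pi_0\CP(\theta)$ is $\Pi_0\partial_\theta\Theta+O(\la^2)$. So this map is bi-Lipschitz within distance $\delta_0$ of $\theta^0(\ell)$. The first relation in (\ref{flux}) can therefore be rewritten as
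\begin{equation}\label{bc}
\theta(\ell)=\theta^0(\ell)+y_\ell,
\end{equation}
with $y_\ell$ an analytic function of $f_\ell$ and $P'_\ell$. From now on we replace $\CP(\theta(\ell))$ by $\CP(\theta^0(\ell)+y_\ell)$ in $P_\ell$. Then, for $q=1,r$,
\begin{equation}\label{bd}
\ga N\big(|y_\ell|+\|P_\ell\|_X+\|J_\ell\|_X\big)+N^{1-1/q}\|(E^\partial,j^\partial)\|_q\lesssim|f|+\ga+\ga\|(g,\xi)\|_1 .
\end{equation}

We now regard $\theta,g,\rho,S,\bc$ as independent unknowns, with $f_\ell$ defined by (\ref{int}). On bounded sets, $y_\ell=O(\eta)$ and $(E^\partial,j^\partial)=O_r(\eta)$. We impose (\ref{bc}), the equation $S=S(\theta,g)$, and
\[
E+E^\partial+\varphi\cdot\rho=0,\qquad\Pi g=0,\qquad j+j^\partial=\bc+\CR S .
\]
These imply (\ref{cons}), and hence $\rho=0$. They are thus equivalent to (\ref{main}) and (\ref{ans}). By Propositions \ref{exp} and \ref{inv}, the last three equations take the form
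\begin{equation}\label{sys}
(g,\rho,D\theta)=\Op(B)^{-1}\big(-E^\partial,\ 0,\ \bc+\CR S-j^\partial\big)+O_r(N^{-\al}).
\end{equation}
The last column of $B^{-1}$ is regular. By (\ref{step}) and $\al>\vt$, we have $\|\,|p|^\al(\bc+\CR S)\|_r\lesssim N^{-\vt}$. We may therefore set $p=0$ in that column:
\begin{equation}\label{sys0}
(g,\rho,D\theta)=B(\theta(z),0)^{-1}(0,0,\bc+\CR S)+O_r(\eta).
\end{equation}
The right side does not depend on $\rho$. All terms are analytic. By Cauchy's estimate, a bound on a ball gives a corresponding Lipschitz bound on the ball of half the radius.

\smallskip
{\it Elimination of $g$ and $S$.} The main term of (\ref{sys0}) does not depend on $g$. So the equation for $g$ is a contraction on any sufficiently large ball, for $\eta$ small. By Proposition \ref{inv}, (\ref{W}) and (\ref{step}), its solution satisfies
\[
|g|_r\leq C(|\bc|+\|S\|_2)+O(\eta),\qquad\|\,|p|g\|_r=O(\eta).
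\]
By (\ref{E4}), $\|S(\theta,g)\|_2\leq C\la^2(|\bc|+\|S\|_2)+O(\eta)$. The equation for $S$ is thus a contraction too, on any ball of radius at least $1+|\bc|$. Its solution satisfies
\begin{equation}\label{Sb}
\|S\|_2\leq C\la^2|\bc|+O(\eta).
\end{equation}

\smallskip
{\it The profile.} We are left with
\begin{equation}\label{ode}
D\theta-Z_N(\theta)\bc=|\bc|\,O_r(\la^2)+O_r(\eta),\qquad\theta(\ell)-\theta^0(\ell)=O(\eta).
\end{equation}
By (\ref{hom}), the left sides vanish exactly at
\[
\theta=\theta^0,\qquad\bc^0_\pm=\pm(Z_N^0)^{-1}(\beta_2-\beta_1,0).
\]
We show that their derivative at this point has an inverse bounded by $C$. Again by (\ref{hom}), the linearized equations on each half of the circle have the form
\[
D\tilde\beta-b_1\tilde\mu=F_1+a_1,\qquad D\tilde\mu-b_2\tilde\mu=F_2+a_2 .
\]
The end values and the $F_i$ are given, and the constants $(a_1,a_2)=Z_N^0\tilde\bc_\pm$ are unknown. On each half, $b_i$ is a bounded real constant divided by $\beta^0(z)$.

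Solve the second equation from one end. The coefficient of $a_2$ in the value at the other end is
\[
N^{-1}\sum_z\prod_{z'>z}\big(1+b_2(z')/N\big)\geq c .
\]
This determines $a_2$ and $\tilde\mu$, however large $b_2$ is. Summing the first equation determines $a_1$ and $\tilde\beta$. The solution is bounded by $C$ times the data in the sup norm, and so is its derivative in $\|\cdot\|_2$. It is then bounded in $\|\cdot\|_1$, and $\|b_i\tilde\mu\|_r\leq\|b_i\|_r\|\tilde\mu\|_1$ gives the bound in $\|\cdot\|$. If $n=1$, only $D\tilde\beta=F_1+a_1$ occurs.

By the contraction principle, (\ref{ode}) has a unique solution in a ball around $(\theta^0,\bc^0)$ whose radius does not depend on $\la$. It satisfies
\begin{equation}\label{close}
\|\theta-\theta^0\|+|\bc-\bc^0|\leq C\la^2|\beta_2-\beta_1|+O(\eta).
\end{equation}

\smallskip
{\it Uniqueness.} Take any solution in the stated class, and define $S,f,\bc$ by (\ref{E2}), (\ref{flux}) and (\ref{int}). By (\ref{bd}),
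\[
|\bc|+|f|\lesssim1+\|j^\partial\|_r\lesssim1+N^{-\vt}|f|.
\]
So all unknowns lie in fixed balls, and the elimination above applies to them. Then (\ref{ode}) gives $|\bc-\bc^0|\leq C(\delta_1+\la^2)+O(\eta)$. For $\delta_1$ small, $(\theta,\bc)$ lies in the ball of uniqueness.
\end{proof}

Complex conjugation of $G$ preserves the equation and the class of Proposition \ref{exist}, so $G$ is real. The norm $\|\cdot\|_1$ dominates the operator norm. Thus, by (\ref{E5}) and (\ref{close}), $G$ is within $C\la^2+O(\eta)$ of the strictly positive operator ${\rm diag}(\om^{-1}(\beta^0)^{-1}\om^{-1},(\beta^0)^{-1})$. So $G$ is positive definite.

\medskip\noindent{\bf Proof of (\ref{Ta}) and (\ref{Tb}).} Estimate (\ref{sys}) in $\|\cdot\|_1$, using (\ref{step}) and (\ref{bd}). This gives $\|(g,\xi)\|_1\lesssim\log N+\ga\|(g,\xi)\|_1$, and hence
\begin{equation}\label{log}
\|(g,\xi)\|_1\lesssim\log N .
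\end{equation}
The term $\ga$ in $\eta$ arose only from $\ga N^{-\vt}\|(g,\xi)\|_1$. At the solution, all errors $O(\eta)$ above are therefore
\[
O\big(N^{-\vt}\log N+(\ga N)^{-1}\big)=o(1).
\]
By (\ref{step}), (\ref{Sb}) and (\ref{close}), uniformly for $0\leq z<N$,
\begin{equation}\label{cur}
\bc+\CR S=(Z_N^0)^{-1}(\beta_2-\beta_1,0)+(\beta_2-\beta_1)O(\la^2)+o(1).
\end{equation}
Since $\varphi_1=1$, we have $j_1^\partial=0$. The first component of (\ref{cur}) is thus (\ref{Tb}).

Sum the last row of (\ref{sys0}) over $[0,z)$, and use (\ref{bc}) and (\ref{cur}). We get
\[
\theta(z)=\theta^0(z)+\tfrac zN(\beta_2-\beta_1)O(\la^2)+o(1).
\]
By (\ref{E5}), $T(z)=\mathcal T(\theta(z))+o(1)$, where $\mathcal T=\int\CP\,dk$ and $\mathcal T(\beta,0)=1/\beta$. This proves (\ref{Ta}).

\medskip\noindent{\bf Proof of (\ref{Tc}).} Integrate (\ref{E5}) over $k$ and apply $D$. The diagonal of $J\Gamma-\Gamma J$ vanishes, so
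\[
DT=\mathcal T'(\theta)\xi+(e^{ip}-1)\Op(K)(g,\xi)+O_r(N^{-\al}),
\]
with $K$ regular. The remainder is $O(N^{\vt-\al})$ pointwise. Insert (\ref{sys}) and use Lemma \ref{calc}:
\begin{equation}\label{DT}
DT(z)=\sum_pe^{ipz}\tilde K(\theta(z),p)\big(-E^\partial,0,\bc+\CR S-j^\partial\big)^\wedge(p)+o(1).
\end{equation}
Here $\tilde K$ is regular, and $\tilde K(\theta,0)(0,0,j)=\mathcal T'(\theta)(Z_N(\theta)+O(\la^2))j$.

Consider first $\tilde K(\theta(z),0)$ acting on $\bc+\CR S$. By (\ref{close}) and (\ref{cur}), this part of (\ref{DT}) equals
\[
-T(z)^2(\beta_2-\beta_1)(1+O(\la^2))+o(1).
\]
In view of (\ref{Tb}), it remains to show that the rest of (\ref{DT}) is $o(1)$. For $p\neq0$,
\[
(\bc+\CR S)^\wedge(p)=-\frac{\hat S(p)+\frac12\sum_\ell e^{-ip\ell}f_\ell}{N(1-e^{-ip})}.
\]
The part with $\hat S$, acted on by $\tilde K(\theta,p)-\tilde K(\theta,0)$, sums to $O(N^{-\al})$ by the Cauchy--Schwarz inequality.

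All other terms have the form $N^{-1}\sum_pe^{ip(z-\ell)}\Psi(p)$. For those coming from $E^\partial$ and $j^\partial$, the function $\Psi$ is $\al$-H\"older with norm $O(\log N)$, by (\ref{reg}), (\ref{bd}) and (\ref{log}). For those coming from $f_\ell$, it is an $\al$-H\"older function vanishing at $0$, divided by $1-e^{-ip}$. In both cases
\[
N^{-1}\sum_p|\Psi(p+h)-\Psi(p)|\lesssim|h|^\al\log N .
\]
Choose $h\in\frac\pi N\ZZ$ with $|h|\leq C/|z-\ell|$ and $|e^{ih(z-\ell)}-1|\geq1$. Shifting $p$ by $h$ shows that these terms are $O(|z-\ell|^{-\al}\log N)$. This is $o(1)$ for $|z-\ell|\geq\sqrt N$, and the Theorem is proved.\hfill$\Box$

\section{Two dimensions and kinetic theory}

We first show that $\ep$ cannot simply be sent to zero when $d=2$.

\begin{prop}
Let $d=2$ and fix $N$. There are smooth translation invariant $G$, arbitrarily close to $G_0$, for which $\CN(G)$ is unbounded as $\ep\to0$.
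\end{prop}

\begin{proof}
Take $V=1+tf$ with $\om f=\cos k^1\cos k^2$. By (\ref{M0}), $(f,M)$ is a cubic polynomial in $t$. Its linear coefficient is (\ref{form}), with $\KK$ and $\delta_\ep$ in place of $\TT^2$ and $\delta$, plus a term containing the bounded factor $\Omega\delta_\ep(\Omega)$. The integrand in (\ref{form}) is nonnegative, so we may keep only the collisions
\[
(x,y)+(x',y')\to(x',y+u)+(x,y'-u).
\]
They have weight $1/2N$. Integrate near $u=0$ and average $(\cos x-\cos x')^2$ over $x,x'$. By Fatou's lemma, the lower limit of their contribution is at least
\[
\frac cN\int\frac{(\cos y-\cos y')^2}{|\sin y-\sin y'|}\,dy\,dy' .
\]
This integral diverges along $y'=\pi-y$. Hence the polynomial stays bounded for at most three values of $t$.
\end{proof}

The divergence comes from the discreteness of $k^1$, and it is absent from the Boltzmann equation, which is well defined for $d=2$ \cite{BK3}. The damping $\ep=N^{-9/4}$ is large enough to suppress it, by (\ref{sub}). It is also small enough to leave the conservation laws intact in the limit, because $N^2\ep\to0$. In every dimension $d\geq2$, the coefficient $\kappa_0/\la^2T^2$ is the conductivity predicted by the linearized phonon Boltzmann equation \cite{S1,ALS}.

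Several cases remain open. One expects the Theorem to hold for every $\ga>0$. We treat the baths as a perturbation, so our $\ga_0$, although independent of $N$, depends on $\la$. At $m=m_c$ the number changing collisions are about to become resonant, and the smoothness used in Section 6 fails. We take $N$ large at fixed $\la$, so the kinetic scaling, in which $N\la^2$ is constant, is not covered. Finally, as in \cite{BK1,BK2}, the result concerns the closure equations. We have no estimate on the terms dropped from the Hopf equations of the Hamiltonian system.

\begin{thebibliography}{99}

\bibitem{ALS} K. Aoki, J. Lukkarinen, H. Spohn, Energy transport in weakly anharmonic chains, J. Stat. Phys. {\bf 124} (2006), 1105--1129.

\bibitem{BLR} F. Bonetto, J. L. Lebowitz, L. Rey-Bellet, Fourier's law: a challenge to theorists, in {\it Mathematical Physics 2000}, Imperial College Press, 2000, 128--150.

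\bibitem{BK1} J. Bricmont, A. Kupiainen, Fourier's law from closure equations, Phys. Rev. Lett. {\bf 98} (2007), 214301; arXiv:math-ph/0609002.

\bibitem{BK2} J. Bricmont, A. Kupiainen, Towards a derivation of Fourier's law for coupled anharmonic oscillators, Commun. Math. Phys. {\bf 274} (2007), 555--626. Equation numbers refer to arXiv:math-ph/0605062.

\bibitem{BK3} J. Bricmont, A. Kupiainen, Approach to equilibrium for the phonon Boltzmann equation, Commun. Math. Phys. {\bf 281} (2008), 179--202.

\bibitem{ELM} R. Esposito, J. L. Lebowitz, R. Marra, The Navier--Stokes limit of stationary solutions of the nonlinear Boltzmann equation, J. Stat. Phys. {\bf 78} (1995), 389--412.

\bibitem{GLM} P. Germain, J. La, A. Menegaki, A review on the kinetic theory of oscillator chains, arXiv:2606.01358.

\bibitem{LS} R. Lefevere, A. Schenkel, Normal heat conductivity in a strongly pinned chain of anharmonic oscillators, J. Stat. Mech. (2006), L02001.

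\bibitem{LLP} S. Lepri, R. Livi, A. Politi, Thermal conduction in classical low-dimensional lattices, Phys. Rep. {\bf 377} (2003), 1--80.

\bibitem{MX} A. Menegaki, H. Xiang, The inhomogeneous kinetic FPUT equation near Rayleigh--Jeans equilibria, arXiv:2610.34636.

\bibitem{RLL} Z. Rieder, J. L. Lebowitz, E. Lieb, Properties of a harmonic crystal in a stationary nonequilibrium state, J. Math. Phys. {\bf 8} (1967), 1073--1078.

\bibitem{S1} H. Spohn, The phonon Boltzmann equation, properties and link to weakly anharmonic lattice dynamics, J. Stat. Phys. {\bf 124} (2006), 1041--1104.

\bibitem{S2} H. Spohn, Collisional invariants for the phonon Boltzmann equation, J. Stat. Phys. {\bf 124} (2006), 1131--1135; arXiv:math-ph/0605069.

\end{thebibliography}

\end{document}
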